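\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\cp{{\bf CP}}
\def\ot{{\bf T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\cE}{{\cal E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}

\begin{center}
{\LARGE\bf Dalitz Plots Calibrate Themselves -- CP~Asymmetries in Charm (\& Beauty) Decays without Control Channels}

\vspace*{8mm}
{\bf Abstract}
\end{center}

\noindent
To exploit the LHC's charm samples one has to separate \cp~violation from much larger production and detection asymmetries. When a spinless hadron decays into three or more particles, Lorentz invariance can do this. Let the production asymmetry and the detection asymmetry of each daughter be {\em arbitrary} unknown functions of the respective momentum. I prove that every variation of the \cp~asymmetry over the accepted phase space remains measurable, with no control channel and no amplitude model. Only an overall constant is lost. In an isotropic sample the surviving fraction of the Fisher information is at least $1/(1+JW/3)$, where $J$ depends only on the parent spectrum and $W$ only on the decay and the pattern searched for. This follows from a variational bound whose constant is optimal. For an idealized LHC spectrum, more than 93\% of the information on a sign change across the $\phi$ in $D^+\to K^+K^-\pi^+$ survives, compared with a nominal 57\% for a control channel subtraction with the present yields. A broad parent spectrum is an asset: near threshold most of the information on a Dalitz slope is lost.

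\section{Introduction}

Twenty years ago Bigi \cite{BIGI} argued that New Physics would mostly show up in heavy flavour decays through small effects, so that accuracy would decide the matter. He asked whether LHCb could turn the LHC's charm production into precise \cp~studies. Three things have happened since:
\begin{itemize}
\item \cp~violation has been found in charm, at the $10^{-3}$ level \cite{DACP}.
\item The trigger has delivered. One local \cp~search uses $1.35\cdot 10^8$ decays $D^+\to K^+K^-\pi^+$ \cite{KKPI}, and far larger samples are planned \cite{UPG}.
\item Production and detection asymmetries have proved to be of order a percent and to depend strongly on momentum. The most precise analyses remove them with a {\em control channel} \cite{KKPI,PHIPI}.
\end{itemize}
The third item has a price. The control channel must conserve \cp, or have a known asymmetry. Its kinematics must be matched to the signal, and its statistical error enters the result. The best local search to date \cite{KKPI} subtracts $D_s^+\to K^+K^-\pi^+$ bin by bin. It also has to assume that the momentum dependence of the two production asymmetries leaves a negligible imprint on the Dalitz plots.

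Ref.~\cite{BIGI} suggested, on qualitative grounds, that multibody decays carry their own checks: the correlations in a Dalitz plot should let information grow in step with statistics, and angular moments in four-body decays should control detection asymmetries. My main message is that this expectation can be made into a theorem of much wider scope. {\em If the charge asymmetry of the efficiency factorizes over the tracks, the signal sample alone determines the local \cp~asymmetry up to a constant, and the statistical cost can be bounded in closed form.} The reason is that the decay knows only Lorentz invariants, while the detector sees laboratory momenta one at a time.

Earlier work comes close in several ways. Model-independent comparisons of Dalitz plots \cite{MIRANDA,ENERGY,CLASS} can be made immune to a {\em constant} nuisance asymmetry, and the same holds for \ot~odd moments \cite{TODD}. BABAR has used the isotropy of two-body decays to measure a tracking asymmetry, taking it to vanish for fast tracks \cite{BABAR}. Symmetry tests that allow for a {\em known} detector filter are given in Ref.~\cite{TOMBS}. Cancelling efficiencies in a ratio of four counts is an old device of polarimetry \cite{OHLSEN}. I also borrow the projection formula for nuisance functions \cite{BKRW}, the integration by parts behind the van Trees inequality \cite{GILL}, and the notion of a collision invariant \cite{CK}. I am not aware of an earlier proof that local asymmetries survive arbitrary factorized nuisance asymmetries, or of a bound on the cost.

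Sect.~\ref{RAW} defines the problem and Sect.~\ref{RES} states the results. They are applied to charm in Sect.~\ref{CHARM} and summarized in Sect.~\ref{OUT}. The proofs are collected in the Appendix. No data or simulations are used.

\section{The Raw Asymmetry -- Signal and Nuisance}
\label{RAW}

A spinless hadron $H$ of mass $M$ decays into $n\geq3$ particles with masses $m_j>0$. An event is the set $\omega=(p_1,\dots,p_n)$ of laboratory momenta, with
\beq
P=\sum_j p_j=Mu\,,\qquad d\omega=\delta(P^2-M^2)\prod_j \frac{d^3p_j}{2p^0_j}\,.
\eeq
Energies and momenta in the $H$ frame are written $E_j$ and $\vec k_j$. The Lorentz invariants, including the signs of triple products, are collectively called $\Phi$.

The flavour is $\sigma=+1$ for $H$ and $\sigma=-1$ for $\bar H$. In $\bar H$ events $j$ labels the antiparticle, and all momenta are first reflected in a fixed plane containing the beam. \cp~invariance then means that the decay rates obey $\Gamma_+(\Phi)=\Gamma_-(\Phi)$. For $n=3$ the reflection may be omitted.

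My assumption about production and detection is
\beq
\frac{dN_\sigma}{d\omega}=\Gamma_\sigma(\Phi)\;\pi_\sigma(P)\;\prod_j\epsilon_{j,\sigma}(p_j)\;S(\omega)\,.
\label{FACT}
\eeq
The production spectra $\pi_\sigma$ and the track efficiencies $\epsilon_{j,\sigma}$ are unknown. So is $S$, which can be any flavour-blind selection and need {\em not} factorize. The raw asymmetry is exactly $A=\tanh L$, with
\beq
L\equiv\frac12\ln\frac{dN_+}{dN_-}=a(\Phi)+G(\omega)\,,\qquad G(\omega)=h(P)+\sum_j g_j(p_j)\,.
\label{LDEF}
\eeq
Here $\tanh a$ is the \cp~asymmetry. The nuisance functions $h$ and $g_j$ are only required to be square integrable. A constant in $a$ can always be moved into $h$.

Suppose we search for a bounded pattern $f(\Phi)$, so that $a=a_0+\theta f$. Let $\mu(\omega)$ be the normalized flavour-summed density, and $\av{\dots}$ the average over it. Since $S$ is free, the information on $\theta$ resides in the probability $(1+\sigma A)/2$ of the flavour at given $\omega$. The score for $\theta$ is $(\sigma-A)f$, and that for a change $G$ of the nuisance is $(\sigma-A)G$. Projecting out the latter \cite{BKRW} leaves the Fisher information $\inf_G\av{(1-A^2)(f-G)^2}$ per event. Up to a factor between $1-A^2_{\max}$ and 1 this equals $\eta(f)\Var f$, where
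\beq
\eta(f)=\frac{\inf_G\av{(f-G)^2}}{\Var f}\,.
\label{ETA}
\eeq
Thus $\eta$ is the {\em surviving fraction} of the information we would have if the nuisance were known up to a constant. It has two practical meanings:
\begin{itemize}
\item A likelihood fit of Eq.~(\ref{LDEF}) to the flavours of $N$ events needs no model for $\mu$. For any finite parametrization containing the true $G$, however detailed, the asymptotic variance of $\theta$ is at most $[N(1-A_{\max}^2)\,\eta\Var f]^{-1}$.
\item Let $w$ be the part of $f$ orthogonal to all $G$. It depends only on $f$ and $\mu$. For $a_0=0$, the inequality $|\tanh L-L|\leq|L|^3/3$ gives
\[
\left|\frac{\av{wA}}{\av{wf}}-\theta\right|\leq\frac{\max|L|^3}{3\sqrt{\eta\Var f}}\,.
\]
For $|L|\le1\%$ and $\eta\Var f\geq 1/2$ this bias is below $10^{-6}$, however rough the nuisance functions are.
\end{itemize}
The question is therefore whether $\eta$ is positive, and how large it is.

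\section{Lorentz Invariance as a Calibration Tool -- Three Results}
\label{RES}

\subsection{Any Acceptance}

Choose a pair of daughters, call its total momentum $Q$, and go to the rest frame of $Q$ by a pure boost. Rotate the pair by $R$ and {\em all the other} daughters by $R'$, where $R,R'\in O(3)$. Call the new event $\omega_{RR'}$. It has the same $Q$ and $P^2=M^2$, and its parent momentum depends only on $R'$. For any function $Z$ define
\beq
\Delta Z(\omega)=Z(\omega_{11})-Z(\omega_{R1})-Z(\omega_{1R'})+Z(\omega_{RR'})\,.
\eeq
Each laboratory momentum, including the parent's, enters once with each sign. Hence
\beq
\Delta G=0\,,\qquad \Delta L=\Delta a\,.
\label{QUAD}
\eeq
This cross ratio of four events is free of the nuisance to all orders. The first result says that such cross ratios miss nothing but the constant. Call an event {\em non-degenerate} if no two daughters are at relative rest and the decay is not collinear.

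\medskip\noindent
{\bf Result I.} {\em For any $\mu$, any pair and any $R,R'$,
\beq
\eta(f)\Var f\;\geq\;\frac14\int d\omega\,\frac{(\Delta f)^2}{\mu_1^{-1}+\mu_2^{-1}+\mu_3^{-1}+\mu_4^{-1}}\,,
\label{RES1}
\eeq
where $\mu_1,\dots,\mu_4$ are the densities at the four events, and the integrand is zero if one of them vanishes. If $\mu>0$ on a connected open set $\Omega$ of non-degenerate events, then $\eta(f)>0$ for every $f$ that is not constant (almost everywhere) on $\Omega$. In particular $L$ fixes $a$ on $\Omega$ up to a constant.}

\medskip\noindent
The proof is in Append.~\ref{APP1}. Four remarks:

(i) The set $\Omega$ can be arbitrarily small. Holes in the acceptance and fiducial cuts do not spoil the conclusion.

(ii) For $n=3$ let $\hat n$ and $\hat n'$ be the directions of particles 1 and 3 in the $(12)$ frame. For a pattern odd in $\hat n\cdot\hat n'$ and $R=R'=-1$ one has $\Delta f=4f$. If the four densities are equal, Eq.~(\ref{RES1}) gives $\eta=1$. The factor $1/4$ is thus optimal.

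(iii) Suppose that $n=3$ and that $\mu$ is a function of $s_{12}$ times parent and single-track factors, with arbitrary holes. Then $\hat n$ and $\hat n'$ are independent at fixed $Q$. Let $C$ and $C'$ be their conditional covariance matrices, and take $f=b(s_{12})\,\hat n\cdot\hat n'$. Subtracting from each direction its conditional mean yields a weight orthogonal to all $G$. Hence $\eta\Var f\geq\av{b^2\,{\rm tr}\,CC'}$.

(iv) Some factorization is necessary: an arbitrary two-track term $g_{12}(p_1,p_2)$ can imitate any function of $s_{12}$. Even that term, however, cancels from the cross ratio built on the pair $(12)$.

\subsection{Efficiencies That Depend on the Decay Vertex}

Efficiencies can also depend on where $H$ decays. Once the production and decay points are fixed, $P$ is confined to a line, and Result~I no longer applies. A line turns out to be enough. Call an event {\em generic} if any three of the $p_j$ are linearly independent and all $\vec k_j\neq0$.

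\medskip\noindent
{\bf Result II.} {\em Let $a$ and the $g_j$ be smooth, and let ${\cal P}$ be any set of parent momenta. Suppose that $a+G=0$ for all events with $P\in{\cal P}$ in a neighbourhood of a generic event $\omega_0$, whose parent momentum is $P_0\in{\cal P}$. Then near $\Phi(\omega_0)$ the function $a$ is {\em additive}, i.e.\ of the form $\sum_jF_j(E_j)$. If $P_0$ is not an isolated point of ${\cal P}$, then $da=0$ at $\Phi(\omega_0)$.}

\medskip\noindent
This is proved in Append.~\ref{APP2}, and it is to be applied to the difference of two solutions of Eq.~(\ref{LDEF}). With a single parent momentum every additive asymmetry is indeed invisible, as $g_j(p)=-F_j(u\cdot p)$ shows. With a line of parent momenta only the constant is. For hadrons that do not oscillate, the efficiencies may therefore depend on the vertex in any way. The proof also shows that the data fix the detection asymmetries themselves, locally up to $g_j\to g_j+c_j+b\cdot p$ with a common four-vector $b$.

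\subsection{The Statistical Price}

Call a sample {\em isotropic} if the parent velocity $u$, the orientation of the decay in the $H$ frame and $\Phi$ are independent, with the orientation uniform. The distribution of $\Phi$ is arbitrary. Let $\rho(u)$ be the density of $u$ with respect to $d^3u/u^0$, assumed to be $C^1$. Define
\beq
J=\int\frac{d^3u}{u^0}\,\frac{|\nabla\rho|^2}{\rho}\,,
\eeq
where the gradient is taken per unit rapidity on the hyperboloid $u^2=1$. A broad spectrum has small $J$. For smooth additive functions $F=\sum_jF_j(E_j)$ put
\beq
\vec D_F=\sum_jF_j'(E_j)\,\vec k_j\,,\qquad \cE(F)=\av{|\vec D_F|^2}\,,\qquad
W(f)=\sup_F\frac{\Cov(f,F)^2}{\Var f\;\cE(F)}\,.
\label{WDEF}
\eeq

\medskip\noindent
{\bf Result III.} {\em In an isotropic sample with $J<\infty$,
\beq
\eta(f)\Var f\;\geq\;\inf_F\left\{\Var(f-F)+\frac3J\,\cE(F)\right\}\;\geq\;\frac{\Var f}{1+JW(f)/3}\,.
\label{RES3}
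\eeq
The constant 3 in the first inequality cannot be increased. If $n=3$ and the Dalitz density lies between two positive constants, then $W(f)$ has a finite upper bound independent of $f$.}

\medskip\noindent
The proof is in Append.~\ref{APP3}. Its idea is simple. A nuisance that imitates the function $F$ must also produce a dipole anisotropy of the raw asymmetry in the $H$ frame, with mean square at least $3\cE(F)/J$. A true \cp~asymmetry produces none. I add three remarks:

(i) The last statement means that no pattern on the Dalitz plot, however fine, is arbitrarily costly.

(ii) If the actual density is an isotropic one multiplied by a factor between $S_{\min}$ and $S_{\max}$, the bound on $\eta$ is multiplied by $S_{\min}/S_{\max}$. This is immediate from Eq.~(\ref{ETA}). Where there are holes one uses Result~I.

(iii) Flavour tagging adds a nuisance $h(P,z)$, where $z$ is for instance the momentum of the slow pion. If $z$ is independent of the decay at given $P$, then $\eta$ is unchanged, since averaging over $z$ can only lower $\av{(f-G)^2}$.

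\section{On the Lessons for Charm}
\label{CHARM}

\subsection{A Benchmark Spectrum}

As an illustration take $\rho\propto\exp[-m_T/T-(y-y_0)^2/2\sigma_y^2]$, with transverse mass $m_T$ and rapidity $y$. The gradients of $m_T$ and $y$ are orthogonal, with lengths $p_T$ and $M/m_T$. With $r=M/T$ this gives
\beq
J=\frac{\av{p_T^2}}{T^2}+\frac{\av{M^2/m_T^2}}{\sigma_y^2}\;\leq\;\frac{2(r^2+3r+3)}{r+1}+\frac1{\sigma_y^2}\,.
\eeq
For $r=2$ and $\sigma_y=1$ one has $J<10$, and for $D$ mesons an rms $p_T$ of about 2.8~GeV. I use $J=10$ below. This is an idealization, not a description of LHCb's selected sample, whose cuts will lower $\eta$.

For comparison, subtracting a control channel with $N_C$ events retains the fraction $N_C/(N+N_C)$ of the information, provided it populates the bins in the same proportions as the signal. The yields of Ref.~\cite{KKPI} give $181/316=0.57$.

\subsection{Three Kinds of Signal}

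In a three-body decay I call a line of fixed $s_{12}$ a {\em chord}. Let $q$ be the breakup momentum of the pair $(12)$, $c$ the cosine of its helicity angle, $k_\perp=q\sqrt{1-c^2}$ and $x=\vec k_3^{\,2}/s_{12}$. The bounds in the first two cases are derived in Append.~\ref{APP4}.

{\em Case I: a sign change across a narrow resonance.} Patterns of this type underlie the observable $A_{CP|S}$ of Ref.~\cite{KKPI}. Let $f$ be confined to the region $|s_{23}-m_R^2|\leq\delta$, $k_\perp\geq k_0$, and have zero mean on each chord. Suppose the Dalitz density is unimodal along each chord within that region. Chords on which this fails, as it may near a node, can be left out. Then
\beq
W\leq\left(\frac{2\delta}{\pi Mk_0}\right)^2 .
\label{CASE1}
\eeq
For $D^+\to\phi\pi^+$ with a window of $\pm10$~MeV in the $K^+K^-$ mass and $k_0=50$~MeV this gives $W\leq0.020$.

{\em Case II: helicity moments.} Let the chords be uniformly populated, and let $f$ contain only Legendre polynomials in $c$ of order $\ell\geq1$ or higher, with arbitrary dependence on $s_{12}$. Then
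\beq
W\leq\frac{1}{\ell(\ell+1)}\,\frac{\av{xf^2}}{\av{f^2}}\,.
\label{CASE2}
\eeq
For the kaon pair in $D^+\to K^+K^-\pi^+$, $x<0.46$ everywhere. For a light pair in a $B$ decay $x$ is large, and the bound is much weaker.

{\em Case III: the angle $\chi$ between the decay planes in $D\to K\bar K\pi^+\pi^-$.} This is the observable proposed in Ref.~\cite{BIGI}. In an isotropic sample the usual \ot~odd asymmetry \cite{TODD} is, to first order, $\Cov(f,L)$ with $f={\rm sign}\sin\chi$. It contains the nuisance term $\sum_j\Cov(f,\bar g_j(E_j))$, where $\bar g_j$ is the mean of $g_j$ at fixed $E_j$. This term need not vanish when final state interactions make the \ot~odd moment vary over phase space, and such a variation is observed \cite{TODD}.

There is an exact remedy. The $E_j$ depend on the two pair masses and the two helicity angles, but not on $\chi$. Subtract from $f$ its flavour-summed mean at fixed values of those four variables. The result is orthogonal to every $G$, so that $W=0$ and $\eta=1$ for {\em any} parent spectrum.

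\medskip
Table~\ref{TAB} collects these bounds. In Case I the control channel subtraction would need at least 1.6 times as much data to reach the same precision.

\begin{table}[t]
\begin{center}
\begin{tabular}{lll}
\hline
pattern & $W$ & surviving information\\
\hline\hline
sign change across the $\phi$ & $\leq0.020$ & $\geq0.93$\\
$K^+K^-$ helicity moments, $\ell\geq2$ & $\leq0.077$ & $\geq0.79$\\
$K^+K^-$ helicity moments, $\ell\geq1$ & $\leq0.23$ & $\geq0.56$\\
subtracted $\chi$ moments & $0$ & $1$\\
\hline
control channel subtraction (nominal) & -- & $0.57$\\
\hline
\end{tabular}
\caption{Bounds for an isotropic sample with $J=10$, under the assumptions of Cases I--III}
\label{TAB}
\end{center}
\end{table}

\subsection{Hadron Colliders vs.\ Threshold Factories}

There is also a converse. Consider an isotropic sample in which all parents have the same speed $\beta$ in some frame, as at a threshold factory. For a Dalitz slope $f=\sum_jc_jE_j$ one has (Append.~\ref{APP4})
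\beq
\eta(f)\leq\frac{\beta^2K}{3+\beta^2K}\,,\qquad K=\frac{\cE(f)}{\Var f}\,.
\label{THR}
\eeq
For $D^+$ mesons at the $\psi(3770)$, $\beta^2\simeq0.018$. For $B$ mesons at the $\Upsilon(4S)$, $\beta^2\simeq0.004$.

Take $f=E_{K^+}-E_{K^-}=\pm2q\sqrt x\,c$ on a uniformly populated $D^+\to K^+K^-\pi^+$ plot. Then $K=1+3\av{q^2}/\av{q^2x}$, while Eq.~(\ref{CASE2}) gives $W\leq\av{q^2x^2}/(2\av{q^2x})$. A rough quadrature by hand yields $K\approx40$ and a bound on $W$ of about $0.07$. So $\eta\gtrsim0.8$ for the benchmark spectrum, against $\eta\lesssim0.2$ at threshold. This compares self-calibration only, since an $e^+e^-$ experiment has other ways of measuring its efficiencies.

\section{Summary \& Outlook -- on What Statistics Can Buy}
\label{OUT}

Under the assumption of Eq.~(\ref{FACT}), a multibody decay separates its own \cp~asymmetry from production and detection effects, up to one constant. The error on every non-constant pattern falls as $1/\sqrt N$, and Eqs.~(\ref{RES1}) and (\ref{RES3}) bound its coefficient. No channel has to be assumed to conserve \cp, and no two samples have to be matched. The method is therefore also available for Cabibbo favoured modes, which normally serve as the controls.

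The limits should be stated as well. The {\em integrated} asymmetry of a single mode cannot be obtained in this way. Eq.~(\ref{FACT}) does not cover backgrounds, wrong tags or charge-dependent momentum biases. Nor does it cover triggers whose charge asymmetry fails to factorize over the tracks, which a well matched control channel can cancel. The assumption can be tested, though: for $n=3$, a function $L$ of eight variables must be a sum of functions of at most three.

Two tasks remain for the experiments. One is to evaluate Eq.~(\ref{ETA}) for a real selection, which requires only the flavour-summed sample and can thus be done blind. The other is to fit Eq.~(\ref{LDEF}) to the $D^+\to K^+K^-\pi^+$ events already recorded, and to compare the outcome with the subtraction of Ref.~\cite{KKPI}.

\appendix

\section{Proofs}

\subsection{The Cross Ratio}
\label{APP1}

The maps $\omega\to\omega_{RR'}$ preserve $d\omega$. Indeed, at fixed $Q$ the two-body phase space of the pair is invariant under $R$, and $R'$ acts on the other momenta as a Lorentz transformation that fixes $Q$ and hence $P^2$.

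Let $r_1,\dots,r_4$ be the values of $f-G$ at the four events. By Eq.~(\ref{QUAD}), $\Delta f=r_1-r_2-r_3+r_4$. The Cauchy--Schwarz inequality gives
\beq
\frac{(\Delta f)^2}{\sum_i\mu_i^{-1}}\leq\sum_i\mu_ir_i^2\,.
\eeq
Each term on the right integrates to $\av{(f-G)^2}$. This proves Eq.~(\ref{RES1}).

Now suppose $\eta(f)\Var f=0$. For every pair and all $R,R'$ we then have $\Delta f=0$ almost everywhere on the set where the four events lie in $\Omega$. Let $X_a$ and $Y_a$ ($a=1,2,3$) be the smooth vector fields that generate $R$ and $R'$. Dividing by the two rotation angles and letting them go to zero gives $X_aY_bf=0$ in $\Omega$, in the sense of distributions.

A common rotation of all momenta is a Lorentz transformation, so $(X_b+Y_b)f=0$. Hence $X_aX_bf=0$ for all $a,b$. Since $[X_a,X_b]=\pm\epsilon_{abc}X_c$, it follows that $X_cf=0$. Thus $f$ is invariant under rotating {\em any} pair in its own rest frame.

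These rotations span all variations at fixed $P$, namely those with $p_j\cdot\delta p_j=0$ and $\sum_j\delta p_j=0$. To see this, let the linear form $\sum_j\lambda_j\cdot\delta p_j$ vanish on all of them. Rotating the pair $(ij)$ produces $\delta p_i=-\delta p_j$ equal to any vector orthogonal to $p_i$ and $p_j$. Therefore $\lambda_i-\lambda_j$ lies in the span of $p_i$ and $p_j$, which means that the lines $\lambda_i+\mathbb{R}p_i$ and $\lambda_j+\mathbb{R}p_j$ meet.

Distinct lines that meet pairwise either lie in one plane or pass through one point. The first alternative would make the decay collinear. So they share a point $\lambda$, and the form equals $\lambda\cdot\sum_j\delta p_j=0$.

The pair rotations and the Lorentz generators together span the tangent space of $\Omega$, and all of them annihilate $f$. Hence $f$ is constant on $\Omega$. The argument applies to any locally integrable invariant function with $\Delta f=0$. It applies in particular to the difference of two solutions $a$ of Eq.~(\ref{LDEF}).

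\subsection{A Line of Parent Momenta}
\label{APP2}

The first step is a local classification of collision invariants at fixed total momentum.

\medskip\noindent
{\bf Lemma.} {\em If the $\gamma_j$ are smooth and $\sum_j\gamma_j(p_j)$ is constant at fixed $P$ near a generic event, then locally $\gamma_j=c_j+b\cdot p_j$ with a common four-vector $b$.}

\medskip\noindent
{\em Proof.} Let $n=3$. There is a unique smooth Lagrange multiplier $\lambda(\omega)$ such that $d\gamma_j=\lambda\cdot dp_j$ on each mass shell. Under any variation that leaves $p_j$ fixed, $d\gamma_j$ is unchanged, so $\delta\lambda\propto p_j$.

Let $T_j$ generate the rotation of the whole event in the rest frame of $P$ with angular velocity $\vec k_j$. It leaves $p_j$ fixed, so $T_j\lambda=t_jp_j$. Momentum conservation gives $T_1+T_2+T_3=0$, and hence $\sum_jt_jp_j=0$. By linear independence all $t_j$ vanish. Now $T_1$, $T_2$ and their commutator generate all rotations. Thus $\lambda$ depends only on $(E_1,E_2)$, and not on the orientation of the event.

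Varying $E_2$ at fixed $p_1$ shows that $\partial\lambda/\partial E_2$ is proportional to $p_1$ for an open set of orientations. It must therefore vanish, and so must $\partial\lambda/\partial E_1$. Hence $\lambda=b$ is constant.

For $n>3$, apply this to each triple with the other momenta held fixed. The vector $b$ is the same for all triples, because $1$ and $p^\mu$ are linearly independent on any open piece of a mass shell. $\Box$

\medskip
Now let $a+G=0$ at $P=P_0$. Act with the rotation generators $\vec L=\sum_j\vec k_j\times\nabla_j$ of the $H$ frame, which annihilate $a$ and $h$. The Lemma applies to each component and gives
\beq
\vec k\times\nabla g_j=\vec c_j+\vec\alpha\,E+B\vec k\,,
\eeq
where the vector $\vec\alpha$ and the matrix $B$ do not depend on $j$. Contracting with $\vec k$ yields
\[
\vec c_j\cdot\vec k+E\,\vec\alpha\cdot\vec k+\vec k\cdot B\vec k=0
\]
on an open set. Since $E=(\vec k^{\,2}+m_j^2)^{1/2}$ is not a rational function of $\vec k$, we have $\vec\alpha=0$. Then $\vec c_j=0$, and $B$ is antisymmetric. So $B\vec k=\vec k\times\vec b$ for some $\vec b$, and $g_j-\vec b\cdot\vec k$ is locally invariant under rotations. In covariant form,
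\beq
g_j(p)=F_j(u\cdot p)+b\cdot p\,.
\label{GFORM}
\eeq
Since $\sum_jb\cdot p_j=b\cdot P_0$, we find $a=-\sum_jF_j(E_j)+{\rm const}$. This is the first claim.

Next let $P'=Mu'\in{\cal P}$ be close to $P_0$, but different from it. By a small boost and a small rotation of $\omega_0$, choose an event $\omega'$ with parent momentum $P'$, the same $\Phi$, and no $p'_j$ in the span of $u$ and $u'$. Near $p_j'$ both Eq.~(\ref{GFORM}) and its analogue for $P'$ hold:
\beq
F_j(u\cdot p)+b\cdot p=\tilde F_j(u'\cdot p)+b'\cdot p\,.
\eeq
As local coordinates on the mass shell we may use $u\cdot p$, $u'\cdot p$ and the angle of the rotations that fix $u$ and $u'$. Independence of that angle forces $b-b'=\kappa u+\kappa'u'$. Differentiating with respect to $u'\cdot p$ then gives $\tilde F_j'=\kappa'$ for every $j$. Hence $\sum_j\tilde F_j(E_j)=\kappa'M+{\rm const}$, and $a$ is constant near $\Phi(\omega_0)$.

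\subsection{The Variational Bound}
\label{APP3}

{\em The inequality.} Smooth functions of compact support are dense among the square integrable ones, so we may take the $g_j$ to be of that kind. Write $p_j=\Lambda\kappa_j(\Phi)$, where $\kappa_j=(E_j,\vec\kappa_j)$ is a reference configuration in the $H$ frame. Here $\Lambda=B_uO$, with $B_u$ the pure boost to $u$ and $O$ the orientation.

In an isotropic sample $\Lambda$ is independent of $\Phi$. Its distribution is $\rho(\Lambda e_0)\,d\Lambda$, where $e_0=(1,\vec0)$ and $d\Lambda$ is the Haar measure of the Lorentz group, which is both left and right invariant. Let $\vec\xi(u)$ be the gradient of $\ln\rho$ in the frame defined by $B_u$, so that $\av{|\vec\xi|^2}=J$. Define
\beq
\bar g_j(E_j)=\int d\Lambda\,\rho(\Lambda e_0)\,g_j(\Lambda\kappa_j)\,.
\eeq
This is smooth, and by invariance under rotations it depends on $\kappa_j$ only through $E_j$.

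Let $b_t$ be the boost with rapidity vector $t\vec v$. It changes $E_j$ by $t\,\vec v\cdot\vec\kappa_j+{\cal O}(t^2)$. Right invariance gives
\beq
\int d\Lambda\,\rho(\Lambda e_0)\,g_j(\Lambda b_t\kappa_j)=\int d\Lambda\,\rho(\Lambda b_{-t}e_0)\,g_j(\Lambda\kappa_j)\,.
\eeq
Differentiating at $t=0$, and writing $\av{\dots}_\Phi$ for the average at fixed $\Phi$, we obtain
\beq
\bar g_j'(E_j)\,\vec v\cdot\vec\kappa_j=-\av{(\vec\xi\cdot O\vec v)\,g_j}_\Phi\,.
\label{STEIN}
\eeq
Put $Z_a=\vec\xi\cdot O\vec e_a$ for an orthonormal basis $\vec e_a$. The average over $O$ gives
\beq
\av{Z_a}_\Phi=\av{Z_ah}_\Phi=0\,,\qquad \av{Z_aZ_b}_\Phi=\frac J3\,\delta_{ab}\,.
\eeq
The function $F=\av{G}_\Phi=\av h+\sum_j\bar g_j(E_j)$ is additive. By Eq.~(\ref{STEIN}),
\[
\av{Z_a(f-G)}_\Phi=\vec e_a\cdot\sum_j\bar g_j'\,\vec\kappa_j\,,
\]
and these are the components of a vector of length $|\vec D_F|$. Bessel's inequality for the orthogonal system $1,Z_1,Z_2,Z_3$ now reads
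\beq
\av{(f-G)^2}_\Phi\geq(f-F)^2+\frac3J\,|\vec D_F|^2\,.
\eeq
Averaging over $\Phi$ proves the first inequality in Eq.~(\ref{RES3}).

For the second, put $\Cov(f,F)=t\,\Var f$. Then $\Var F\geq t^2\Var f$ and $\cE(F)\geq t^2\Var f/W$. The expression in braces is therefore at least
\[
\left[(1-t)^2+\frac{3t^2}{JW}\right]\Var f\;\geq\;\frac{\Var f}{1+JW/3}\,.
\]
If $W=0$, then $t=0$ and the same conclusion holds.

\medskip\noindent
{\em Uniformity.} For $n=3$ use $(E_1,E_3)$ as coordinates, so that $\vec D_F=\vec k_1\,\partial_1F+\vec k_3\,\partial_3F$. Let ${\cal A}=|\vec k_1\times\vec k_3|=|\vec k_3|\,k_\perp$. The components of $\vec D_F$ transverse to $\vec k_3$ and to $\vec k_1$ give
\beq
|\vec D_F|^2\geq k_\perp^2(\partial_1F)^2=\frac{{\cal A}^2}{\vec k_3^{\,2}}(\partial_1F)^2\,,\qquad
|\vec D_F|^2\geq\frac{{\cal A}^2}{\vec k_1^{\,2}}(\partial_3F)^2\,.
\label{PERP}
\eeq
Along a chord $E_1={\rm const}+q\sqrt x\,c$, with end points $E_1^\pm$. Hence
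\[
{\cal A}^2=s_{12}(E_1-E_1^-)(E_1^+-E_1)\geq(m_1+m_2)^2d^2\,,
\]
where $d$ is the distance to the boundary of the Dalitz region. Since $|\vec k_j|<M$,
\beq
|\vec D_F|^2\geq\frac{(m_1+m_2)^2}{2M^2}\,d^2\,|\nabla F|^2\,.
\eeq
On a bounded Lipschitz domain there is a constant $C$ such that $\inf_{F_0\in\mathbb R}\int(F-F_0)^2\leq C\int d^2|\nabla F|^2$ for all smooth $F$ \cite{BOAS}. The Dalitz region is bounded and convex, so this applies. With a density between two positive constants we get $\Var F\leq W_0\,\cE(F)$ for some finite $W_0$. Then $W(f)\leq W_0$ for all $f$, by Cauchy--Schwarz.

\medskip\noindent
{\em Optimality of the constant.} Take $n=3$, a uniform Dalitz density, and a smooth non-constant additive $f=\sum_jf_j(E_j)$, with the $f_j$ extended to functions of compact support. Choose $\rho\propto e^{-r\,U\cdot u}$ for a fixed four-velocity $U$, and let $r\to\infty$.

In the $H$ frame write $U=(\gamma,\vec U)$. The Laplacian of $\gamma$ on the hyperboloid is $3\gamma$, so $J=r^2\av{\vec U^2}=3r\av\gamma$. Thus $\av{\vec U^2}=(9/J)(1+o(1))$, and $\av{|\vec U|^4}={\cal O}(J^{-2})$. The nuisance $g_j(p)=f_j(U\cdot p)$ with $h=0$ gives $G=f-\vec U\cdot\vec D_f+{\cal O}(\vec U^2)$. Therefore
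\beq
\eta(f)\Var f\leq\frac3J\,\cE(f)\,(1+o(1))\,.
\label{UPPER}
\eeq
On the other hand, $\inf_F\{\Var(f-F)+\varepsilon\cE(F)\}=\varepsilon\cE(f)(1+o(1))$ as $\varepsilon\to0$. The choice $F=f$ gives the upper bound. For the lower bound, note that near-minimizers converge to $f$ in $L^2$, up to constants. Moreover $\cE$ is lower semicontinuous under such convergence, being a uniformly elliptic Dirichlet integral on each compact subset of the interior.

The first inequality in Eq.~(\ref{RES3}) is thus asymptotically an equality. With 3 replaced by a larger number it would contradict Eq.~(\ref{UPPER}).

\subsection{The Special Cases}
\label{APP4}

{\em Case I.} Since $s_{23}=M^2+m_1^2-2ME_1$, the region meets each chord in an interval $I$ of length $|I|\leq\delta/M$ in $E_1$. Let the Dalitz density $\nu$ have its maximum on $I$ at $E_*$. On any subinterval containing $E_*$, Wirtinger's inequality gives
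\[
\int(F-F(E_*))^2\leq\left(\frac{2|I|}{\pi}\right)^2\int(\partial_1F)^2\,.
\]
Every non-empty set $\{\nu>t\}$ in $I$ is such a subinterval. Integrating over $t$ and using Eq.~(\ref{PERP}),
\beq
\int_I\nu\,(F-F(E_*))^2\leq\left(\frac{2\delta}{\pi Mk_0}\right)^2\int_I\nu\,|\vec D_F|^2\,.
\eeq
As $f$ has zero mean on the chord, $F$ may be replaced by $F-F(E_*)$ in $\Cov(f,F)$. Cauchy--Schwarz then yields Eq.~(\ref{CASE1}).

\medskip\noindent
{\em Case II.} The first inequality in Eq.~(\ref{PERP}) reads $|\vec D_F|^2\geq(1-c^2)(\partial_cF)^2/x$. Let $F_{\geq\ell}$ be the part of $F$ on a chord with Legendre order at least $\ell$. The Legendre equation gives
\[
\ell(\ell+1)\int dc\,F_{\geq\ell}^2\leq\int dc\,(1-c^2)(\partial_cF)^2\,.
\]
Hence
\[
\Cov(f,F)^2=\av{fF_{\geq\ell}}^2\leq\av{xf^2}\av{F_{\geq\ell}^2/x}\leq\frac{\av{xf^2}\,\cE(F)}{\ell(\ell+1)}\,,
\]
which is Eq.~(\ref{CASE2}).

\medskip\noindent
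{\em Threshold production.} Let $U$ be the four-velocity of the frame in which the parents have speed $\beta$, and let $\gamma=U\cdot u$. Choose $g_j(p)=t\,c_j\,U\cdot p/\gamma$ and $h=(1-t)\av f$. Then
\[
f-G=(1-t)(f-\av f)+t\,\vec\beta\cdot\vec D_f\,,
\]
where $\vec\beta$ is the velocity of that frame as seen from $H$. Averaging over orientations,
\beq
\av{(f-G)^2}=\left[(1-t)^2+t^2\beta^2K/3\right]\Var f\,.
\eeq
Minimizing over $t$ gives Eq.~(\ref{THR}).

\begin{thebibliography}{99}
\bibitem{BIGI} I.I.~Bigi, {\em The Physics of Beauty (\& Charm [\& $\tau$]) at the LHC and in the Era of the LHC}, hep-ph/0608225.
\bibitem{DACP} LHCb Collab., Phys.\ Rev.\ Lett.\ {\bf 122} (2019) 211803, arXiv:1903.08726.
\bibitem{KKPI} LHCb Collab., Phys.\ Rev.\ Lett.\ {\bf 133} (2024) 251801, arXiv:2409.01414.
\bibitem{UPG} LHCb Collab., {\em Physics case for an LHCb Upgrade II}, arXiv:1808.08865.
\bibitem{PHIPI} LHCb Collab., JHEP {\bf 10} (2026) 256, arXiv:2607.20276.
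\bibitem{MIRANDA} I.~Bediaga {\em et al.}, Phys.\ Rev.\ D {\bf 80} (2009) 096006, arXiv:0905.4233.
\bibitem{ENERGY} M.~Williams, Phys.\ Rev.\ D {\bf 84} (2011) 054015, arXiv:1105.5338.
\bibitem{CLASS} {\em Classifier two-sample tests for searches for CP violation in multibody decays}, arXiv:2612.13686.
\bibitem{TODD} LHCb Collab., JHEP {\bf 10} (2014) 005, arXiv:1408.1299.
\bibitem{BABAR} T.~Allmendinger {\em et al.}, {\em Track Finding Efficiency in BaBar}, arXiv:1207.2849.
\bibitem{TOMBS} R.~Tombs and C.G.~Lester, {\em A method to challenge symmetries in data with self-supervised learning}, arXiv:2111.05442.
\bibitem{OHLSEN} G.G.~Ohlsen and P.W.~Keaton, Nucl.\ Instrum.\ Meth.\ {\bf 109} (1973) 41.
\bibitem{BKRW} P.J.~Bickel, C.A.J.~Klaassen, Y.~Ritov and J.A.~Wellner, {\em Efficient and Adaptive Estimation for Semiparametric Models}, Johns Hopkins University Press, 1993.
\bibitem{GILL} R.D.~Gill and B.Y.~Levit, Bernoulli {\bf 1} (1995) 59.
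\bibitem{CK} C.~Cercignani and G.M.~Kremer, {\em The Relativistic Boltzmann Equation: Theory and Applications}, Birkh\"auser, 2002.
\bibitem{BOAS} H.P.~Boas and E.J.~Straube, Proc.\ Amer.\ Math.\ Soc.\ {\bf 103} (1988) 172.
\end{thebibliography}

\end{document}
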